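\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Gam}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\der}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ls}{\lesssim}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sonic plasma boundaries in multidimensional vessels}
\author{Claude}
\date{Autonomous unpublished manuscript}

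\begin{abstract}
We prove existence and local uniqueness of steady solutions to the quasi-neutral ion fluid system with ionization, under the Bohm condition on the wall, in vessels without symmetry. The vessel may be any smooth bounded domain if the collision frequency is large, and the frequency may be any nonnegative number if the vessel is close to a ball. The ionization rate is a nonlinear eigenvalue, and we find its two-term expansion about Schottky's diffusion limit. The proof rests on weighted estimates, uniform as the collision frequency grows, for an equation of mixed type whose coefficients have a square-root singularity along the whole boundary.
\end{abstract}
\maketitle

\section{Introduction}

We study steady flows of ions in a weakly ionized plasma which fills a vessel with an absorbing wall.

A classical problem in the theory of gas discharges is to find the equilibrium between the production of ions in the volume and their loss at the wall. It requires a special value of the ionization rate, and this eigenvalue fixes the electron temperature. Schottky \cite{Sc} neglected the inertia of the ions and reduced the problem to the first Dirichlet eigenvalue of the Laplacian. Tonks and Langmuir \cite{TL} treated the collisionless regime. The standard fluid model for both regimes retains the inertia \cite{Pe,KS,SE}. Its boundary condition is the marginal form of Bohm's criterion \cite{Bo,Ri}: the ions leave the plasma at the speed of sound. Stangeby and Allen \cite{SA} found that in several dimensions this condition applies to the normal component of the velocity, so that the plasma boundary is a Mach surface. The question is whether such a flow exists in a given vessel.

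In a slab, a circular cylinder or a ball, the model reduces to an ordinary differential equation \cite{Pe,SE}. Slemrod and Sternberg \cite{SS} derived it rigorously from the Euler--Poisson system in one dimension. Two-dimensional configurations have been studied by series expansions and numerically \cite{BDM,GS}. The multidimensional theorems on plasma boundary layers of G\'erard-Varet, Han-Kwan and Rousset \cite{GHR} and of Suzuki and Takayama \cite{ST} concern unbounded domains without ionization, and assume the strict Bohm inequality. For related models, sonic boundaries with unbounded acceleration have been constructed in radial flows \cite{CMZZ,WXY}, and by Wang and Xin \cite{WX} in planar nozzles. In \cite{WX} the sonic curve is free, the velocity is normal to it, and the flow is subsonic. To our knowledge, no existence theorem for the plasma problem was known in any vessel for which it does not reduce to ordinary differential equations.

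The loss of symmetry changes the nature of the problem. Wherever the ions have a tangential velocity on the wall, their speed exceeds the speed of sound. Thus the equation is hyperbolic in an unknown layer, and the wall is an envelope of its characteristics. Moreover, the velocity gradient is unbounded at every point of the wall. The limit of large collision frequency is singular as well, since the sonic condition turns into a Dirichlet condition for the density.

In this paper we solve the problem in any dimension $n\ge2$ in two cases: an arbitrary smooth vessel with a large collision frequency, and a nearly spherical vessel with an arbitrary collision frequency, including zero. In the first case we also justify Schottky's theory, compute its first correction, and show that the supersonic layer is present in every vessel with connected boundary other than a ball. Our uniqueness theorem is local, and we do not treat general vessels with moderate collision frequency.

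The proof combines two estimates. The first is an energy estimate by the multiplier method of Friedrichs \cite{Fr}, as developed for smooth transonic flows by Kuz'min \cite{Ku}. Here the multiplier is chosen so that the unbounded acceleration supplies the positive term. The second treats the normal derivative as the solution of a transport equation, in which the distance to the wall is the time and the gradient of the transporting field is unbounded but integrable. This device, and the comparison of solutions in a norm weaker than the one in which they are constructed, were used for transonic shocks by Bae and Feldman \cite[Sections 4 and 6]{BF}.

Section \ref{sec:main} contains the model, the background solutions and the two main theorems. In Section \ref{sec:lin} we solve a linear problem of mixed type. Existence is proved in Section \ref{sec:ex} and uniqueness in Section \ref{sec:un}. The properties of the background solutions are verified in the appendices.

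\section{Main theorems}\label{sec:main}

\subsection{The quasi-neutral system and the Bohm condition}
Let $\Om\subset\R^n$, $n\ge2$, be a bounded connected open set with $C^\infty$ boundary $\Gam$ and outward unit normal $N$. The ions are cold, the electrons obey Boltzmann's law, and both have density $\rho$. Ions are created at rest at the rate $Z\rho$, and collide with the neutral gas at a given frequency $\nu\ge0$. If their velocity $u$ is measured in units of the ion sound speed, then
\begin{equation}\label{sys}
\dv(\rho u)=Z\rho,\qquad (u\cdot\nabla)u+\nabla\log\rho=-(Z+\nu)u .
\end{equation}

\begin{problem}[Steady plasma with the Bohm condition]\label{P1}
Find a constant $Z>0$ and $\rho,u\in C^1(\Om)\cap C(\overline\Om)$, with $\rho>0$, which satisfy \eqref{sys} in $\Om$ and $u\cdot N=1$ on $\Gam$.
\end{problem}

The density is determined only up to a constant factor. We consider two cases, with a parameter $\eps\in(0,1]$ in each.
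\begin{itemize}
\item[(I)] $\Om$ is arbitrary, $\nu$ is large, and $\eps=1/\nu$.
\item[(II)] $\nu\ge0$ is arbitrary, $\eps=1$, and $\Om$ is the image of the unit ball under a smooth diffeomorphism $\Psi$ for which $\varsigma:=\|\Psi-Id\|_{C^{2n+10}}$ is small.
\end{itemize}

Let $y(x)=\operatorname{dist}(x,\Gam)$. Fix $\delta\in(0,\frac14)$ so that $(y,\tau)\mapsto\tau-yN(\tau)$, $\tau\in\Gam$, gives smooth coordinates for $y\le4\delta$. In case (II) we take $\delta=1/20$. Set
\[
\cC=\{0<y<3\delta\},\qquad \cI=\{y>\delta\},\qquad \ell=y+\eps,\qquad \sigma=(y/\ell)^{1/2}.
\]
We write $\nabla'$ and $\Delta_\Gam$ for the gradient and the Laplacian of $\Gam$, acting on $\tau$. For a function or tensor $z$ in $\cC$, let $|z|_j=\|z(y,\cdot)\|_{H^j(\Gam)}$, which is a function of $y$, and $|\nabla z|_j=|z_y|_j+|\nabla'z|_j$. We fix $m=2n+2$, so that $H^{m-3}(\Gam)\subset C^1(\Gam)$, and put
\[
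\|f\|_\sharp=\sup_{y<3\delta}\ell^2|f|_m+\|f\|_{H^m(\cI)}.
\]

\subsection{The potential flow equation and radial solutions}
If $u=\nabla\vphi$, the second equation of \eqref{sys} is equivalent to
\begin{equation}\label{rho}
\rho=\text{const}\cdot\exp\bigl(-(Z+\nu)\vphi-\tfrac12|\nabla\vphi|^2\bigr).
\end{equation}
Substituting this in the first equation leads to the following problem.

\begin{problem}[Eigenvalue problem for $\vphi$]\label{P2}
Find $Z\in\R$ and $\vphi\in C^2(\Om)\cap C^1(\overline\Om)$ such that $\der_N\vphi=1$ on $\Gam$ and, in $\Om$,
\[
\cF(\vphi,Z):=(I-\nabla\vphi\otimes\nabla\vphi):D^2\vphi-\nu|\nabla\vphi|^2-Z(1+|\nabla\vphi|^2)=0 .
\]
\end{problem}

A solution of Problem \ref{P2} solves Problem \ref{P1}, since $Z\int_\Om\rho=\int_\Gam\rho$ gives $Z>0$. The equation is elliptic where $|u|<1$ and hyperbolic where $|u|>1$. In the unit ball, with $u=V(r)x/r$ and $r=|x|$, it becomes
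\begin{equation}\label{rad}
(1-V^2)V'+\frac{n-1}{r}V=Z+(Z+\nu)V^2 .
\end{equation}

\begin{lemma}\label{lem:rad}
For every $\nu\ge0$ there are $Z=Z_*>0$ and a solution $V$ of \eqref{rad}, smooth and odd on $(-1,1)$, with $V(1)=1$. On $(0,1)$ it satisfies $V'\ge V/r\ge Z_*/n$, and $(1-V^2)V'$ lies between two positive constants.
\end{lemma}

The proof is in Appendix \ref{app:A}. We fix such a solution for each $\nu$.

\subsection{Background solutions}
Both cases will be treated as perturbations of approximate solutions of the following kind.

\begin{definition}[Background solutions]\label{def:bg}
Let $K\ge1$ and $0\le\omega\le K\eps$. A background of size $\omega$ consists of $\Phi,\theta,\mu\in C^\infty(\Om)$ and a constant $Z_0\ge0$ with the properties below. Here
\[
\vphi_0=\Phi+\theta,\quad u_0=\nabla\vphi_0,\quad U=\nabla\Phi,\quad \cA_0=I-U\otimes U,\quad k_0=\nu+Z_0,
\]
and $\approx$ means that the ratio of the two sides lies in $[1/K,K]$.
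\begin{itemize}
\item[(B1)] In $\cC$, $U=-Q(y)\nabla y$ with $Q\approx\eps/\ell$, $-Q'\approx\eps/(\ell^2\sigma)$ and $1-Q\approx\sigma$. In $\cI$, $|U|\le1-1/K$ and $\|U\|_{C^{m+1}(\cI)}\le K\eps$. Also $k_0\le K/\eps$.
\item[(B2)] $|\nabla\theta|_{m+1}+\ell|\theta_{yy}|_m\le\omega$ in $\cC$, $\theta_y=0$ on $\Gam$, and $\|\nabla\theta\|_{C^{m+1}(\cI)}\le\omega$.
\item[(B3)] $|\nabla'\mu|\le K\ell^2$ in $\cC$. In $\Om$, $\mu\approx\ell^2$, $|\nabla\mu|\le K\ell/\sigma$, and
\[
\bigl|2(D^2\vphi_0+k_0I)u_0+\mu^{-1}\dv(\mu\cA_0)\bigr|\le\omega/\ell .
\]
\item[(B4)] $R:=\eps^{-1}\cF(\vphi_0,Z_0)$ satisfies $\|R\|_\sharp\le\omega$.
\end{itemize}
\end{definition}

Fix a smooth function $0\le\zeta\le1$ with $\zeta=1$ on $[0,\delta/4]$ and $\zeta=0$ on $[\delta/2,\infty)$.

In case (I), let $\Lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Om$, and let $\psi>0$ be its eigenfunction with $\int\psi^2=1$. Let $\tilde y$ be smooth and positive in $\Om$, and equal to $y$ in $\cC$. By Hopf's lemma, $h=-\log(\psi/\tilde y)$ is smooth on $\overline\Om$. Put
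\[
s(t)=\eps+\tfrac12\bigl(t+\sqrt{t^2+4\eps t}\bigr),\qquad Q(t)=\eps/s(t).
\]
This is the planar profile without ionization. It satisfies
\begin{equation}\label{prof}
Q+Q^{-1}=2+t/\eps,\qquad (1-Q^2)Q'=-Q^2/\eps .
\end{equation}
We define
\begin{equation}\label{bgI}
\begin{gathered}
\Phi=-\int_0^{\tilde y}Q\,dt,\qquad \theta=\eps\bigl(h-y\,\zeta(y/\eps)\,h_y(0,\tau)\bigr),\\
\mu=s(\tilde y)^2e^{-2h},\qquad Z_0=\eps\Lambda_1 .
\end{gathered}
\end{equation}

In case (II), let $\tilde r$ equal $|x|$ for $|x|\le\frac14$ and $1-y$ for $|x|\ge\frac12$, interpolated by a fixed cutoff function. We define $\theta=0$, $Z_0=Z_*$ and
\begin{equation}\label{bgII}
\Phi=\int_0^{\tilde r}V\,dr,\qquad \mu=\exp\int_0^{\tilde r}\frac{(n-1)V^2/r-2k_0V}{1-V^2}\,dr .
\end{equation}

\begin{proposition}\label{prop:bg}
For small $\eps$, \eqref{bgI} is a background of size $\omega=C\eps$, with $K$ and $C$ depending only on $\Om$. For small $\varsigma$, \eqref{bgII} is a background of size $\omega=C\varsigma$, with $K$ and $C$ depending only on $n$ and $\nu$.
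\end{proposition}

The proof is in Appendix \ref{app:B}.

\begin{remark}\label{rem:data}
The \emph{data} are $\Om$ in case {\rm(I)}, and $n,\nu$ in case {\rm(II)}. All constants, including those implied by $\ls$ and $O(\cdot)$, depend only on the data. In particular they are independent of $\nu$ in case {\rm(I)}. In case {\rm(II)} the geometric constants are uniform for small $\varsigma$.
\end{remark}

\subsection{Main theorems}

\begin{theorem}[Existence]\label{thm1}
There are $\nu_0,\varsigma_0,C>0$, depending on the data, such that Problem \ref{P1} has a solution $(\rho,u,Z)$ in case {\rm(I)} if $\nu\ge\nu_0$, and in case {\rm(II)} if $\varsigma\le\varsigma_0$. It has the following properties.
\begin{itemize}
\item[(a)] $u=\nabla\vphi\in C^{1/2}(\overline\Om)$, and $C^{-1}\sigma\le1+u\cdot\nabla y\le C\sigma$ in $\cC$. Thus the exponent $\frac12$ is optimal at every point of $\Gam$.
\item[(b)] $|Z-Z_0|+\ell|u-u_0|+\ell^2\sigma|D(u-u_0)|\le C\eps\omega$ in $\Om$.
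\item[(c)] In case {\rm(I)}, with a suitable normalization of $\rho$,
\begin{align}
Z&=\frac{\Lambda_1}{\nu}-\frac2{\nu^2}\int_\Gam|\der_N\psi|^2+O\Bigl(\frac{\log\nu}{\nu^3}\Bigr),\label{asZ}\\
\rho&=\frac{s(\tilde y)}{\tilde y}\,\psi\,\Bigl(1+O\Bigl(\frac{\log\nu}{\nu}\Bigr)\Bigr)\quad\text{in }\Om,\label{asrho}\\
u&=N-\frac1\nu\nabla'\log|\der_N\psi|+O\Bigl(\frac{\log\nu}{\nu^2}\Bigr)\quad\text{on }\Gam.\label{asu}
\end{align}
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
In case {\rm(I)}, the flow is subsonic for $y>C\nu^{-5}$. If $\Gam$ is connected and $\Om$ is not a ball, then the flow is supersonic on a nonempty open subset of $\Om$ for all large $\nu$.
\end{corollary}

\begin{theorem}[Uniqueness]\label{thm2}
After increasing $\nu_0$ and decreasing $\varsigma_0$ if necessary, there is $\kappa_1>0$, depending on the data, with the following property. If a solution $(\tilde\rho,\tilde u,\tilde Z)$ of Problem \ref{P1} satisfies
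\[
\ell|\tilde u-u|+\ell^2\sigma|D(\tilde u-u)|\le\kappa_1\eps\quad\text{in }\Om,
\]
then $\tilde u=u$, $\tilde Z=Z$, and $\tilde\rho/\rho$ is constant.
\end{theorem}

Theorem \ref{thm2} does not assume that $\tilde u$ is irrotational or that $\tilde Z$ is close to $Z$.

\subsection{Framework of the proof of Theorems \ref{thm1} and \ref{thm2}}\quad

(Step 1) We freeze the velocity in the equation for $\vphi-\vphi_0$, remove a thin strip along $\Gam$, and smooth the mixed derivative. The resulting linear problem is a compact perturbation of an elliptic one.

(Step 2) We estimate its solution uniformly in the regularization and in $\eps$. Two multipliers control the tangential derivatives. A transport estimate then shows that the normal derivative vanishes on $\Gam$ like $\sqrt y$, so the singularity of the background is preserved.

(Step 3) The iteration is bounded in a strong norm and contracts in the energy norm. Removing the regularization gives the solution, and an integral identity gives \eqref{asZ}.

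(Step 4) The decay of circulation shows that every nearby solution is a potential flow. The energy estimate then gives uniqueness.

\section{Linear problem of mixed type}\label{sec:lin}

Fix a background. For $\vphi=\vphi_0+\eps w$, $Z=Z_0+\eps\lambda$ and $u=\nabla\vphi$, Problem \ref{P2} reads
\begin{equation}\label{nl}
L[u]w-\lambda(1+|u|^2)=-R\quad\text{in }\Om,\qquad w_y=0\quad\text{on }\Gam,
\end{equation}
where
\[
L[u]w=(I-u\otimes u):D^2w-(D^2\vphi_0+k_0I)(u+u_0)\cdot\nabla w .
\]
For $0\le\eta<\delta/4$, let $\Om_\eta=\{y>\eta\}$. For functions on $\Om_\eta$ we define
\begin{align*}
E_j(w)^2&=\int_\eta^{3\delta}\ell^2\sigma^{-1}|\nabla w|_j^2\,dy,\\
\tn w&=E_m(w)+\|\nabla w\|_{H^m(\cI)}\\
&\quad+\sup_{\eta<y<3\delta}\bigl(\ell|\nabla'w|_{m-1}+\ell\sigma^{-1}|w_y|_{m-2}+\ell^2\sigma\|w_{yy}\|_{L^\infty(\Gam)}\bigr).
\end{align*}
Sobolev's inequality gives
\begin{equation}\label{pw}
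\ell|\nabla w|+\ell^2\sigma|D^2w|\ls\tn w\quad\text{in }\Om_\eta .
\end{equation}

Throughout this section $u$ is a given field of the form
\begin{equation}\label{frozen}
u=u_0+\eps\nabla v,\qquad v\in C^2(\Om_\eta),\qquad \tn v\le\kappa,\qquad \omega\le\kappa\le\kappa_0 ,
\end{equation}
where $\kappa_0$ is a small constant depending on the data. All constants are independent of $\eta$ and $\kappa$. In $\cC$, split $u=u^y\nabla y+p$ with $p$ tangential. Then
\begin{equation}\label{collar}
L[u]w=aw_{yy}+c\cdot\nabla'w_y+A:\nabla'^2w+bw_y+e\cdot\nabla'w,
\end{equation}
where $a=1-(u^y)^2$, $c=-2u^yp$ and $A=A_0-p\otimes p$. Here $A_0$ is the inverse metric of the level surface of $y$.

Let $\chi_0(y)\in[0,1]$ be smooth, with $\chi_0=1$ for $y\le\delta/2$ and $\chi_0=0$ for $y\ge\delta$. Set
\[
J=(1-\eta\Delta_\Gam)^{-1},\qquad L^\eta[u]w=L[u]w+\chi_0\,c\cdot\nabla'(J-1)w_y .
\]
Note that $L^0[u]=L[u]$. We abbreviate $L^\eta[u]$ to $L$.

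\begin{proposition}\label{prop:lin}
Let $\eta>0$, let $v$ and $f$ be smooth on $\overline{\Om_\eta}$, and put $g=1+|u|^2$. Then the problem
\begin{equation}\label{lin}
Lw-\lambda g=f\ \text{ in }\Om_\eta,\qquad w_y=0\ \text{ on }\der\Om_\eta,\qquad \int_\cI w=0
\end{equation}
has a unique solution $(w,\lambda)\in C^\infty(\overline{\Om_\eta})\times\R$, and $\tn w+|\lambda|\le C_1\|f\|_\sharp$.
\end{proposition}

We first describe the coefficients and prove an energy estimate.

\subsection{The coefficients}
Put $a_0=1-Q^2$, $b_0=a_0'+2k_0Q$ and $T(y)=|\nabla v|_m$. By \eqref{frozen},
\begin{equation}\label{T}
\int_\eta^{3\delta}\ell^2\sigma^{-1}T^2\,dy\le\kappa^2 .
\end{equation}

\begin{lemma}\label{lem:coef}
The coefficients of $L$ are bounded in $H^m(\cI)$. In $\cC\cap\Om_\eta$,
\begin{gather}
\begin{gathered}
|a-a_0|_{m-2}\ls\kappa\sigma,\qquad |c|_{m-2}+|A-A_0|_{m-2}\ls\kappa,\\
|b-b_0|_{m-2}+|e|_{m-2}\ls1+\kappa/\ell,
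\end{gathered}\label{low}\\
\begin{gathered}
|a-a_0|_m\ls\kappa\sigma+\eps T,\qquad |c|_m+|A|_m\ls1+\eps T,\\
|b-b_0|_m+|e|_m\ls1+T/\sigma,
\end{gathered}\label{top}\\
|b_0|\ls1/(\ell\sigma),\qquad b_0=\mu^{-1}\der_y(a_0\mu)+O(1).\label{b0}
\end{gather}
Moreover, in $\Om_\eta$,
\begin{equation}\label{div}
Lz=\mu^{-1}\dv(\mu\cA\nabla z)+\chi_0\,c\cdot\nabla'Jz_y+\beta\cdot\nabla z .
\end{equation}
Here $\cA$ is symmetric, $\cA\gtrsim\sigma I$, and $|\beta|+|\nabla(\cA-\cA_0)|\ls\kappa/(\ell\sigma)$. For $y\le\delta/2$, $\cA$ is block diagonal with blocks $a$ and $A$.
\end{lemma}

\begin{proof}
The first assertion follows from (B1), (B2) and $k_0\ls1/\eps$. By (B2), $|\theta_y|_m\ls\omega\sigma^2$. Since $\omega\ls\eps$, we also have
\[
D^2\vphi_0=-Q'\nabla y\otimes\nabla y+M,\qquad |M|_m\ls1 .
\]
The field $q=u-U=\nabla\theta+\eps\nabla v$ satisfies
\begin{gather*}
|q|_{m-2}\ls\omega+\eps\kappa/\ell\ls\kappa,\qquad |q^y|_{m-2}\ls\kappa\sigma,\qquad |\nabla q|\ls\kappa/(\ell\sigma),\\
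|q|_m\ls\omega+\eps T,\qquad |q^y|_m\ls\omega\sigma+\eps T .
\end{gather*}
Now $p$ is the tangential part of $q$, and
\begin{gather*}
a-a_0=2Qq^y-(q^y)^2,\\
b-b_0=(Q'-k_0)(q^y+\theta_y)+G^y,\qquad e=-k_0(p+A_0\nabla'\theta)+G' .
\end{gather*}
The terms $G^y,G'$ come from $M$ and the Christoffel symbols. They are quadratic polynomials in $u$ with coefficients bounded in $H^m(\Gam)$. These formulas and (B1) give \eqref{low}, \eqref{top} and the bound for $b_0$. The normal component of the last inequality in (B3) gives $a_0\mu_y/\mu=2k_0Q+O(1)$, which completes \eqref{b0}.

Obtain $\cA$ from $I-u\otimes u$ by multiplying its normal--tangential entries by $1-\chi_0$. Then $|\cA-\cA_0|\ls\kappa$. Since $|\nabla U|\ls1/(\ell\sigma)$, also $|\nabla(\cA-\cA_0)|\ls\kappa/(\ell\sigma)$. The lower bound for $\cA$ follows from \eqref{low} for $y\le\delta/2$, and from $\cA_0\gtrsim I$ elsewhere. Finally,
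\begin{align*}
\beta={}&-\bigl[2(D^2\vphi_0+k_0I)u_0+\mu^{-1}\dv(\mu\cA_0)\bigr]-\eps(D^2\vphi_0+k_0I)\nabla v\\
&-\mu^{-1}\dv\bigl(\mu(\cA-\cA_0)\bigr)+O(\kappa).
\end{align*}
Each term is $O(\kappa/(\ell\sigma))$, by (B3), \eqref{pw} and the bound
\begin{equation}\label{hess}
|D^2\vphi_0|+k_0\ls1/(\eps\sigma).
\end{equation}
This proves \eqref{div}.
\end{proof}

We shall also use the following form of Friedrichs' lemma. For a vector field $X$ and a function $\phi$ on $\Gam$,
\begin{equation}\label{fried}
\Bigl|\int_\Gam\phi\,X\cdot\nabla'J\phi\Bigr|\ls\|X\|_{C^1(\Gam)}\|\phi\|_{L^2(\Gam)}^2 .
\end{equation}
To see this, write $\phi=(1-\eta\Delta_\Gam)\hat\phi$ and integrate by parts. The integral is then bounded by $C\|X\|_{C^1}\int(\hat\phi^2+\eta|\nabla'\hat\phi|^2)$, and the last integral is at most $\int\phi^2$. The case $J=1$ is included.

\subsection{The energy estimate}
With integrals over $\Om_\eta$, set
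\begin{gather*}
E(z)^2=\int\ell^2\sigma^{-1}|\nabla z|^2,\qquad W(z)^2=\int\ell^2\sigma|\nabla z|^2,\\
H(z)^2=\int\sigma^{-1}z^2,\qquad \|f\|_\flat^2=\int\ell^4\sigma f^2 .
\end{gather*}
Note that $W\le E$ and $\int\sigma^{-1}\ls1$.

\begin{lemma}\label{lem:en}
Let $\eta\ge0$. Suppose that $z\in C^2(\Om_\eta)\cap C^1(\overline{\Om_\eta})$, that $\sqrt y\,D^2z$ is bounded, and that $z_y=0$ on $\der\Om_\eta$.
\begin{itemize}
\item[(a)] If $\int_\cI z=0$, or if $z=0$ for $y\ge3\delta$, then $H(z)\ls W(z)$ and
\[
W(z)^2\ls\int\ell^2|z||Lz|+\kappa E(z)^2 .
\]
\item[(b)] $E(z)^2\ls W(z)^2+\int_{\cC\cap\Om_\eta}\ell^3|z_y||Lz|$.
\item[(c)] If $Lz-\lambda g=f$, where $\lambda\in\R$ and $g$ is any function with $1\le g\le4$, then $E(z)+|\lambda|\ls\|f\|_\flat$.
\end{itemize}
\end{lemma}

\begin{proof}
In $\cC$ write $\mu\,dx=\hat\mu\,d\tau\,dy$. Then $\hat\mu$ has the same pointwise bounds as $\mu$. The integrations by parts below are performed on $\Om_t$, and then $t\downarrow\eta$. All boundary terms which contain $z_y$ tend to zero.

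\textbf{Step 1.} We have $\frac1{2\sigma}\le(\ell\sigma)'\le\frac1\sigma$. If $z=0$ for $y\ge3\delta$, then
\[
\int_\eta^{3\delta}(\ell\sigma)'z^2\,dy\le2\int_\eta^{3\delta}\ell\sigma|z||z_y|\,dy ,
\]
so $H\ls W$ by the Cauchy--Schwarz inequality. If $\int_\cI z=0$, the same bound follows by a cutoff and Poincar\'e's inequality in $\cI$.

Multiply \eqref{div} by $-\mu z$ and integrate. The first term gives $\int\mu\cA\nabla z\cdot\nabla z\gtrsim W^2$. In the second we integrate by parts in $\tau$ only, and obtain
\[
\iint Jz_y\,\dv'(\hat\mu\chi_0cz)\,d\tau\,dy=O\bigl(\kappa E(E+H)\bigr).
\]
The third is $O(\kappa EH)$. This proves (a).

\textbf{Step 2.} Let $\fm(y)=\eps e^{M_0\sigma}\zeta(y/\eps)$, with $M_0\ge1$ to be chosen. On its support $y\le\eps\delta/2$. There $\cA$ is block diagonal, and $\ell/\eps$, $\hat\mu/\eps^2$, $Q$ and $\eps\sigma\sigma'$ lie between positive constants. Integration by parts gives
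\begin{align*}
2\int\fm z_y\dv(\mu\cA\nabla z)\ge{}&\iint\bigl(\fm\,\der_y(\hat\mu a)-\fm'\hat\mu a\bigr)z_y^2\,d\tau\,dy\\
&+\iint\der_y(\fm\hat\mu A)(\nabla'z,\nabla'z)\,d\tau\,dy .
\end{align*}
We have dropped the boundary integral of $\fm\hat\mu A(\nabla'z,\nabla'z)$, which is nonnegative.

On the support of $\fm$, Lemma \ref{lem:coef} and (B1) give
\[
a_y=-2QQ'+O\Bigl(\frac\kappa{\eps\sigma}\Bigr)\gtrsim\frac1{\eps\sigma},\qquad |a|\ls\sigma,\qquad \frac{|\hat\mu_y|}{\hat\mu}+|A_y|\ls\frac1{\eps\sigma}.
\]
Choose $M_0$ so large that the derivative of $e^{M_0\sigma}$ dominates the derivatives of $\hat\mu$ and $A$ in the second integral. The sum of the two integrands is then at least
\[
C^{-1}\eps^2\sigma^{-1}\zeta(y/\eps)|\nabla z|^2-C\ell^2|\nabla z|^2 .
\]
The other two terms of \eqref{div}, multiplied by $\mu\fm z_y$, contribute $O(\kappa E^2)$. For the mixed term this follows from \eqref{fried} with $X=\fm\hat\mu c$. Since $\sigma\gtrsim1$ where $\zeta(y/\eps)<1$, we conclude that
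\[
E^2\ls\int_{\cC\cap\Om_\eta}\ell^3|z_y||Lz|+\kappa E^2+\int\ell^2|\nabla z|^2 .
\]
The last integral is at most $EW$, and (b) follows.

\textbf{Step 3.} Integrating \eqref{div} against $\mu$ gives $|\int\mu Lz|\ls\kappa E$. Since $\int\mu g\gtrsim1$ and $\int\mu|f|\ls\|f\|_\flat$, we obtain
\[
|\lambda|+\|Lz\|_\flat\ls\|f\|_\flat+\kappa E .
\]
Subtract from $z$ its mean on $\cI$. Then (a) and (b) give $E^2\ls\|Lz\|_\flat E+\kappa E^2$. This proves (c) for small $\kappa_0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lin}}\quad

\textbf{Step 1. Solvability.} For $\eta>0$, the matrix $\cA$ is uniformly elliptic on $\overline{\Om_\eta}$. The operator $w\mapsto\chi_0c\cdot\nabla'Jw_y$ maps $H^{j+1}(\Om_\eta)$ to $H^j(\Om_\eta)$ for every $j\ge0$. Thus \eqref{lin} is a compact perturbation of an elliptic Neumann problem, with one more unknown and one more constraint. It is Fredholm of index zero from $H^2\times\R$ to $L^2$, and its solutions are smooth. Its kernel is trivial by Lemma \ref{lem:en}(c), so it is uniquely solvable.

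Put $\Theta=\tn w<\infty$ and $E_j=E_j(w)$. Lemma \ref{lem:en}(c) and the interior elliptic estimate in $\cI$ give
\begin{equation}\label{s1}
E(w)+|\lambda|+\|\nabla w\|_{H^m(\{y>2\delta\})}\ls\|f\|_\sharp .
\end{equation}

\textbf{Step 2. Tangential derivatives.} Let $S=\Delta_\Gam^{m/2}$. It commutes with $J$ and with functions of $y$, in particular with $a_0$ and $b_0$. We use the Moser inequalities on $\Gam$ \cite[Chapter 13, \S3]{Ta}:
\begin{align*}
|\alpha\phi|_j&\ls\|\alpha\|_{L^\infty}|\phi|_j+|\alpha|_j\|\phi\|_{L^\infty},\\
|[S,\alpha]\phi|_0&\ls\|\alpha\|_{C^1}|\phi|_{m-1}+|\alpha|_m\|\phi\|_{L^\infty}.
\end{align*}
Apply them to the terms of \eqref{collar}, using \eqref{low} and \eqref{top}. In a product which contains $T$, we bound the other factor by the supremum part of $\Theta$. For example,
\[
\eps T\|w_{yy}\|_{L^\infty}+\sigma^{-1}T\|\nabla w\|_{L^\infty}\ls\Theta T/(\ell\sigma).
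\]
In all other products we use Sobolev's inequality on $\Gam$. This gives
\[
|[S,L]w|_0\ls\kappa\sigma|w_{yy}|_{m-1}+(1+\kappa/\ell)|\nabla w|_m+\Theta T/(\ell\sigma).
\]
Next solve \eqref{lin} for $a_0w_{yy}$ and estimate it in the same way. After absorbing the term $\kappa\sigma|w_{yy}|_{m-1}$, we get
\[
\sigma|w_{yy}|_{m-1}\ls|f+\lambda g|_m+(|\nabla w|_m+\Theta T)/(\ell\sigma).
\]

Let $\chi(y)$ be a cutoff equal to $1$ for $y\le2\delta$ and to $0$ for $y\ge3\delta$, and put $z=\chi Sw$. Then $z_y=0$ on $\der\Om_\eta$. The commutator of $L$ with $\chi$ contributes $O(|\nabla w|_m)$. Hence
\[
|Lz|_0\ls F+|\nabla w|_m,\qquad F:=|f+\lambda g|_m+\frac{\kappa|\nabla w|_m+\Theta T}{\ell\sigma}.
\]
By \eqref{T} and \eqref{s1},
\[
F_*:=\Bigl(\int_\eta^{3\delta}\ell^4\sigma F^2dy\Bigr)^{1/2}\ls\|f\|_\sharp+\kappa\Theta .
\]
Since $|z|_0\ls|\nabla w|_{m-1}$ and $E(z)\ls E_m$, parts (a) and (b) of Lemma \ref{lem:en} give
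\[
W(z)^2\ls E_m(F_*+E_{m-1}+\kappa E_m),\qquad E(z)^2\ls E_m\bigl(F_*+W(z)\bigr).
\]
By the ellipticity of $S$ on $\Gam$ and \eqref{s1}, $E_m\ls E(z)+\|f\|_\sharp$. The second inequality therefore yields $E_m\ls F_*+W(z)+\|f\|_\sharp$, and then the first yields $E_m\ls F_*+E_{m-1}+\|f\|_\sharp$. Interpolating $E_{m-1}$ between $E_m$ and $E_0\ls\|f\|_\sharp$, we arrive at
\begin{equation}\label{s2}
E_m\ls B:=\|f\|_\sharp+\kappa\Theta .
\end{equation}

On $\mathcal O=\{\delta<y<3\delta\}$ we have $a\gtrsim1$. Solving for $w_{yy}$ gives
\[
\|\nabla w\|_{H^m(\mathcal O)}\ls\|f\|_\sharp+\|\nabla'\nabla w\|_{H^{m-1}(\mathcal O)}+\|\nabla w\|_{H^{m-1}(\mathcal O)} .
\]
By interpolation, for every $t>0$ the last two terms are at most $t\|\nabla w\|_{H^m(\mathcal O)}+C_tE_m$. With \eqref{s1}, this shows that $\|\nabla w\|_{H^m(\cI)}\ls B$.

\textbf{Step 3. Bounds up to the boundary.} Integrate $\nabla'w_y$ from $y$ to a point of $(2\delta,3\delta)$, and average over that point. This gives
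\begin{equation}\label{s3}
|\nabla'w|_{m-1}\ls E_m+E_m\Bigl(\int_y^{3\delta}\sigma\ell^{-2}\Bigr)^{1/2}\ls\ell^{-1/2}B .
\end{equation}

The function $\phi=w_y$ solves the transport equation
\[
\phi_y+\frac ba\,\phi+\frac ca\cdot\nabla'(\chi_0J+1-\chi_0)\phi=\frac{\tilde f}a,\qquad \phi(\eta,\cdot)=0,
\]
where $\tilde f=f+\lambda g-A:\nabla'^2w-e\cdot\nabla'w$. By \eqref{low} and \eqref{s3}, $|\tilde f|_{m-2}\ls B/\ell^2$. Fix $\tau_0\in\Gam$ and put $P(y)=a_0(y)\mu(y,\tau_0)$, which is comparable to $\ell^2\sigma$. Since $\ell\sigma^2=y$, \eqref{low} and \eqref{b0} give
\[
\Bigl|\frac ba-\frac{P'}P\Bigr|_{m-2}\ls\frac1\sigma+\frac\kappa y,\qquad \Bigl|\frac ca\Bigr|_{m-2}\ls\frac1\sigma,\qquad \Bigl|\frac{\tilde f}a\Bigr|_{m-2}\ls\frac BP .
\]
Apply $S_0=(1-\Delta_\Gam)^{(m-2)/2}$ to the equation and take the scalar product with $S_0\phi$ in $L^2(\Gam)$. By \eqref{fried} and the Moser inequalities, $Y(y)=P\,|S_0\phi|_0$ satisfies
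\[
Y'\le C\Bigl(\frac1\sigma+\frac\kappa y\Bigr)Y+CB\quad\text{a.e.},\qquad Y(\eta)=0 .
\]
The integral of $1/\sigma$ is bounded, and we may assume $C\kappa\le\frac12$. Gronwall's inequality gives
\[
Y(y)\ls B\int_\eta^y(y/t)^{1/2}dt\ls By,\qquad\text{that is,}\qquad |w_y|_{m-2}\ls B\sigma/\ell .
\]
The equation now yields $\ell^2\sigma\|w_{yy}\|_{L^\infty(\Gam)}\ls B$.

We have shown that $\Theta\ls\|f\|_\sharp+\kappa\Theta$. For small $\kappa_0$, this and \eqref{s1} complete the proof. \qed

\section{Proof of Theorem \ref{thm1}: Existence}\label{sec:ex}

\begin{proposition}\label{prop:nl}
If the size $\omega$ of the background is sufficiently small, depending on the data, then \eqref{nl} has a solution with $w\in C^2(\Om)\cap C^1(\overline\Om)$ and $\tn w+|\lambda|\ls\omega$, where the norm is taken with $\eta=0$.
\end{proposition}

\subsection{The iteration}
We need a Lipschitz estimate for the coefficients. Let $u_i=u_0+\eps\nabla v_i$ with $|u_i|\ls1$, $i=1,2$. Suppose that $|\lambda|+\ell|\nabla w|+\ell^2\sigma|D^2w|\ls\kappa$, and, if $\eta>0$, that $\tn w\le\kappa$. The definition of $L^\eta$ and \eqref{hess} give
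\[
\bigl|(L^\eta[u_1]-L^\eta[u_2])w\bigr|+|\lambda|\,\bigl||u_1|^2-|u_2|^2\bigr|\ls\frac\kappa{\ell\sigma}|\nabla(v_1-v_2)| .
\]
Consequently
\begin{equation}\label{lip}
\bigl\|(L^\eta[u_1]-L^\eta[u_2])w\bigr\|_\flat+\bigl\|\lambda(|u_1|^2-|u_2|^2)\bigr\|_\flat\ls\kappa E(v_1-v_2).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:nl}]
\textbf{Step 1.} We may assume that $C_1\ge1$. Put $\kappa=C_1\omega$, and let $\omega$ be so small that $\kappa\le\kappa_0$. Fix $\eta>0$. Starting from $w_0=0$, let $(w_{j+1},\lambda_{j+1})$ be the solution of \eqref{lin} with $v=w_j$ and $f=-R$. By (B4) and Proposition \ref{prop:lin}, all the iterates are smooth on $\overline{\Om_\eta}$, and $\tn{w_j}+|\lambda_j|\le\kappa$.

Let $L_j$ and $g_j$ correspond to $v=w_j$. Then
\[
L_j(w_{j+1}-w_j)-(\lambda_{j+1}-\lambda_j)g_j=(L_{j-1}-L_j)w_j+\lambda_j(g_j-g_{j-1}).
\]
Lemma \ref{lem:en}(c) and \eqref{lip} give $E(w_{j+1}-w_j)\ls\kappa E(w_j-w_{j-1})$. For small $\omega$ it follows that $E(w_{j+1}-w_j)\ls2^{-j}$, uniformly in $\eta$.

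\textbf{Step 2.} Take the iterates $w_j$ and $w_{j+1}$ for $\eta=1/j$, and let $j\to\infty$. By \eqref{pw} they are bounded in $W^{2,\infty}_{loc}(\Om)$. Along a subsequence both converge to the same function $w$, in $C^1_{loc}$ and weakly-$*$ in $W^{2,\infty}_{loc}$, and $\lambda_{j+1}\to\lambda$. The regularizing term tends to zero locally uniformly, because
\[
\|\nabla'(J-1)\phi\|_{L^\infty(\Gam)}\ls|(J-1)\phi|_{m-3}\ls\sqrt\eta\,|\phi|_{m-2}.
\]
Thus the equation in \eqref{nl} holds almost everywhere. By lower semicontinuity, $\tn w+|\lambda|\ls\omega$.

In $\cI$, Sobolev's inequality gives $w\in C^2$. In $\cC$, the functions $w_y$ and $\nabla'w$ are locally Lipschitz in $y$, and locally bounded with values in $H^{m-2}(\Gam)$. By interpolation they are continuous with values in $C^1(\Gam)$. Since $a>0$, the equation shows that $w_{yy}$ is continuous too. Finally, $\sqrt y\,D^2w$ is bounded, so $\nabla w\in C^{1/2}(\overline\Om)$, and $|w_y|\ls\omega\sigma/\ell$ gives the boundary condition.
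\end{proof}

\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{cor}}\quad

\textbf{Step 1.} By Proposition \ref{prop:bg}, Proposition \ref{prop:nl} applies if $\nu\ge\nu_0$ in case (I), or $\varsigma\le\varsigma_0$ in case (II). Put $\vphi=\vphi_0+\eps w$ and $Z=Z_0+\eps\lambda$, and define $\rho$ by \eqref{rho}. This solves Problem \ref{P1}, and (b) follows from \eqref{pw}. Since $\sqrt y\,Du$ is bounded, $u\in C^{1/2}(\overline\Om)$. In $\cC$,
\[
1+u\cdot\nabla y=1-Q+\theta_y+\eps w_y=1-Q+O(\omega\sigma).
\]
This proves (a).

\textbf{Step 2.} Consider case (I), where $\omega=C\eps$, and put $\eps'=\eps\log(1/\eps)$. We have $|\nabla w|\ls\eps/\ell$ in $\Om$ and $|\nabla'w_y|\ls\eps/\ell$ in $\cC$. Integrating in $y$ gives $w=O(\eps')$ in $\Om$ and $\nabla'w=O(\eps')$ in $\cC$. On $\Gam$, $\theta=-\eps\log|\der_N\psi|$. This proves \eqref{asu}.

By \eqref{prof}, $\nu\Phi=\log Q+\frac12(1-Q^2)$, where $Q=Q(\tilde y)$. Furthermore,
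\[
\nu\theta=h+O(\eps),\qquad |u|^2=Q^2+O(\eps),\qquad Z\vphi=O(\eps\eps').
\]
So \eqref{rho} gives $\log\rho=\text{const}-\log Q-h+O(\eps')$, which is \eqref{asrho}.

\textbf{Step 3.} The system \eqref{sys} implies $\dv(\rho u\otimes u)+\nabla\rho=-\nu\rho u$. Test this with $\nabla\psi$, and test the first equation of \eqref{sys} with $\psi$. On $\Gam$ we have $\psi=0$, $\nabla\psi=-|\der_N\psi|N$ and $u\cdot N=1$. Hence
\[
(\Lambda_1-\nu Z)\int_\Om\rho\psi=2\int_\Gam\rho\,|\der_N\psi|+\int_\Om\rho\,D^2\psi(u,u).
\]
By \eqref{asrho}, $\int\rho\psi=1+O(\eps')$, and $\rho=\eps|\der_N\psi|(1+O(\eps'))$ on $\Gam$. Since $\rho\ls\ell$ and $|u|\ls\eps/\ell$, the last integral is $O(\eps\eps')$. This gives \eqref{asZ}, and Theorem \ref{thm1} is proved.

\textbf{Step 4.} In $\cI$ we have $|u|\ls\eps$. In $\cC$, Steps 1 and 2 give $|u|^2\le1-C^{-1}\sigma+C\eps^2$. So $|u|\ge1$ implies $\sigma\ls\eps^2$, that is, $y\ls\eps^5$.

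By Serrin's theorem \cite[Theorem 2]{Se}, a bounded smooth domain is a ball if its first Dirichlet eigenfunction has constant normal derivative. If $\Gam$ is connected and $\Om$ is not a ball, then $\nabla'|\der_N\psi|\ne0$ at some point of $\Gam$. By \eqref{asu}, $|u|>1$ near that point for all large $\nu$. This proves Corollary \ref{cor}. \qed

\section{Uniqueness}\label{sec:un}

Theorem \ref{thm2} follows from the energy estimate once we know the next lemma.

\begin{lemma}\label{lem:irr}
If $\omega$ and $\kappa_1$ are sufficiently small, then the field $\tilde u$ in Theorem \ref{thm2} is a gradient.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem:irr}, we may write $\tilde u=u_0+\eps\nabla\tilde w$ and $\tilde Z=Z_0+\eps\tilde\lambda$. Then $\tilde\rho$ is given by \eqref{rho}, and $(\tilde w,\tilde\lambda)$ solves \eqref{nl}. With $\kappa=C(\omega+\kappa_1)$, we have
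\[
\tn w+|\lambda|+\ell|\nabla\tilde w|+\ell^2\sigma|D^2\tilde w|\le\kappa .
\]
The difference $z=w-\tilde w$ satisfies $z_y=0$ on $\Gam$ and
\[
L[u]z-(\lambda-\tilde\lambda)(1+|\tilde u|^2)=(L[\tilde u]-L[u])\tilde w+\lambda(|u|^2-|\tilde u|^2).
\]
Lemma \ref{lem:en}(c) and \eqref{lip}, both with $\eta=0$, give $E(z)+|\lambda-\tilde\lambda|\ls\kappa E(z)$. If $\omega$ and $\kappa_1$ are small, then $\tilde u=u$ and $\tilde Z=Z$. By \eqref{rho}, $\tilde\rho/\rho$ is constant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:irr}]
Since $\omega\le K\eps$, we have $\omega\le(Ky+\omega)\eps/\ell$. Hence, in $\cC$,
\[
\tilde u\cdot\nabla y\le-\frac\eps\ell\Bigl(\frac1K-C(y+\omega+\kappa_1)\Bigr).
\]
So there is $\delta_1>0$, depending on the data, such that $\tilde u\cdot\nabla y\le-\eps/(2K\ell)$ for $y\le\delta_1$. The backward flow of $\tilde u$ therefore exists for all time. It carries each compact subset of $\Om$ into $\{y\ge\delta_1\}$ in finite time, and keeps it there.

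On $\{y\ge\delta_1\}$ we have
\begin{equation}\label{mono}
D\tilde u\,\xi\cdot\xi\ge-\tfrac\nu2|\xi|^2\qquad\text{for all }\xi\in\R^n .
\end{equation}
In case (I) this holds because $|D\tilde u|\ls\eps$ there. In case (II), Lemma \ref{lem:rad} bounds the left side from below by $(Z_*/n-C\omega-C\kappa_1)|\xi|^2\ge0$.

Let $\gamma$ be a closed $C^1$ curve in $\Om$, and let $\gamma_t$ be its image under the backward flow for time $t$. By \eqref{mono}, the length of $\gamma_t$ is at most $C_\gamma e^{\nu t/2}$. The second equation of \eqref{sys} gives Kelvin's formula with friction,
\[
\oint_\gamma\tilde u\cdot dx=e^{-(\tilde Z+\nu)t}\oint_{\gamma_t}\tilde u\cdot dx .
\]
The right side tends to zero as $t\to\infty$, because $\tilde u$ is bounded and $\tilde Z>0$. Thus every circulation vanishes.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:rad}}\label{app:A}

With $t=Zr$ and $\alpha=\nu/Z$, equation \eqref{rad} becomes
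\[
(1-V^2)\dot V=G:=1+(1+\alpha)V^2-(n-1)V/t .
\]
Fix $\alpha\ge0$, and put
\[
X=V/t,\qquad P(V)=\frac{1+(1+\alpha)V^2}{n-V^2},\qquad D=P(V)-X .
\]
Then $t\dot X=(n-V^2)D/(1-V^2)$. In the variable $t^2$ this is a Briot--Bouquet equation for $X$ with the negative exponent $-n/2$. So it has a unique analytic solution with $X(0)=1/n$, which depends continuously on $\alpha$ \cite[Chapter 11]{Hi}.

Since $\dot V=X+t\dot X$, we have
\[
\dot D+\frac{(1-tP'(V))(n-V^2)}{t(1-V^2)}\,D=P'(V)X .
\]
The coefficient of $D$ is $n/t+O(t)$ near $t=0$, and the right side is positive while $0<V<1$. Hence $D>0$ in this range, and $\dot V>X>1/n$. Thus $V$ reaches $1$ at some $t_*=t_*(\alpha)\le n$.

We claim that $D(t_*)>0$. Regarding $X$ as a function of $V$, we have $dX/dV\le X/V$. On the other hand,
\[
P'(1)=P(1)\Bigl(\frac{2(1+\alpha)}{2+\alpha}+\frac2{n-1}\Bigr)>P(1).
\]
If $D(t_*)=0$, then $dD/dV>0$ near $V=1$. So $D<0$ just before $t_*$, a contradiction. It follows that $G=(n-V^2)D+(1-V^2)X$ is positive on $[0,t_*]$.

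The equation $dt/dV=(1-V^2)/G$ is therefore regular up to $V=1$, and $t_*$ is continuous in $\alpha$. Also,
\[
t_*\ge\int_0^1\frac{1-V^2}{1+(1+\alpha)V^2}\,dV\ge\frac{1}{4\sqrt{1+\alpha}} .
\]
Hence $\alpha t_*(\alpha)$ takes every value in $[0,\infty)$. Choose $\alpha$ with $\alpha t_*(\alpha)=\nu$, and put $Z_*=t_*(\alpha)$. \qed

\section{Proof of Proposition \ref{prop:bg}}\label{app:B}

\textbf{Case (I).} In $\cC$, \eqref{prof} and the formula for $s$ give
\[
\ell\le s\le2\ell,\qquad (1-Q)^2=y/s,\qquad s'=1/(1-Q^2).
\]
In $\cI$, the functions $s(\tilde y)-\tilde y$ and $Q(\tilde y)$ are $O(\eps)$ with all their derivatives. This proves (B1) and the bounds for $\mu$ in (B3).

Write $\theta=\eps(h+h_1)$. The function $h_1$ is supported in $\{y\le\eps\}$, with $\nabla h_1=O(1)$ and $D^2h_1=O(1/\eps)$, and $\der_y(h+h_1)=0$ on $\Gam$. These bounds, and those below, persist under tangential differentiation in $\cC$ and under all differentiations in $\cI$. In particular (B2) holds with $\omega=C\eps$.

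We have $u_0=-Q\nabla\tilde y+\nabla\theta=O(\eps/\ell)$. In $\cC$, also $D^2\vphi_0=-Q'\nabla y\otimes\nabla y+O(1)$ and $\theta_y=O(\eps\sigma^2)$. Therefore, throughout $\Om$,
\begin{align*}
D^2\vphi_0\,u_0&=QQ'\nabla\tilde y+O(\eps/\ell),\\
k_0u_0&=-s^{-1}\nabla\tilde y+\nabla h+O(\eps/\ell),\\
\mu^{-1}\dv(\mu\cA_0)&=-2QQ'\nabla\tilde y+2s^{-1}\nabla\tilde y-2\nabla h+O(\eps/\ell),\\
D^2\vphi_0(u_0,u_0)&=-Q^2Q'|\nabla\tilde y|^2+O(\eps^2/\ell^2).
\end{align*}
The first three formulas complete the proof of (B3).

Put $G=2\nabla\tilde y\cdot\nabla h-\Delta\tilde y$. The terms of $\cF(\vphi_0,Z_0)$ which contain $h_1$ are $O(1)$ and supported in $\{y\le\eps\}$, apart from those covered by the fourth formula. Hence
\begin{align*}
\cF(\vphi_0,Z_0)={}&-\bigl((1-Q^2)Q'+Q^2/\eps\bigr)|\nabla\tilde y|^2+QG\\
&+\eps\bigl(\Delta h-|\nabla h|^2-\Lambda_1\bigr)+O(\eps^2/\ell^2).
\end{align*}
The first term vanishes by \eqref{prof}. The eigenvalue equation for $\psi=\tilde ye^{-h}$ says that $G/\tilde y=\Lambda_1+|\nabla h|^2-\Delta h$, which is smooth on $\overline\Om$. So the next two terms add up to
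\[
\eps\,\frac G{\tilde y}\,\frac{\tilde y-s}{s}=O(\eps^2/\ell).
\]
Thus $R=O(\eps/\ell^2)$, which is (B4).

\textbf{Case (II).} In $\cC$ we have $Q(y)=V(1-y)$. By Lemma \ref{lem:rad}, $1-Q$ and $-1/Q'$ are comparable to $\sqrt y$. This gives (B1) and the bounds for $\mu$, and (B2) is trivial. Since $|\nabla\tilde r|=1$ in $\cC$, \eqref{rad} and \eqref{bgII} give there
\begin{gather*}
R=V(\tilde r)\Bigl(\Delta\tilde r-\frac{n-1}{\tilde r}\Bigr),\\
2(D^2\vphi_0+k_0I)u_0+\mu^{-1}\dv(\mu\cA_0)=-V(\tilde r)R\,\nabla\tilde r .
\end{gather*}
Both expressions are $O(\varsigma)$ in $C^m(\Gam)$, uniformly in $y$. In $\cI$, $R$ and the left side of the second formula vanish when $\tilde r=|x|$. The difference $\tilde r-|x|$ is zero near the origin and is $O(\varsigma)$ in $C^{m+2}$. So both are $O(\varsigma)$ in $C^m(\cI)$. This proves (B3) and (B4). \qed

\end{document}
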